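\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Des}{Des}

\begin{document}
\title[Ribbon minors and the Al-Salam-Chihara polynomials]{Combinatorial formulas for the ribbon minors of the Al-Salam-Chihara coefficient matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Kim gave positive formulas for the coefficients of the transformed Al-Salam-Chihara polynomials, and conjectured that all minors of the matrix of coefficients have nonnegative coefficients in $q$ and four further parameters. We give a manifestly positive formula for every ribbon minor of this matrix, as a sum over walks with a prescribed descent set. This proves the conjecture for all minors, of any order, whose skew shape contains no $2\times2$ square. The formula holds with one more parameter. It implies the positivity of the skew Koornwinder moments of these shapes whenever one of the four boundary rates of the exclusion process is zero.
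\end{abstract}

\maketitle

\section{Introduction}
The partition function of the asymmetric simple exclusion process (ASEP) with open boundaries is a moment of the Askey-Wilson polynomials \cite{USW}. Written in the rates of the process, it has a numerator with nonnegative coefficients \cite{CW1}. Rains conjectured that the same is true of a family of determinants in these moments, called Koornwinder moments \cite[Conjecture 4.4]{CW2}. When particles enter only on the left and leave only on the right, the relevant polynomials are the Al-Salam-Chihara polynomials. For them, D.~Kim \cite{Kim} found a normalization in which the coefficients are positive as well, and he conjectured that this positivity extends to all minors of the matrix of coefficients. In this paper we extend his positive formulas from the entries of this matrix to all of its ribbon minors.

We write $[n]=1+q+\cdots+q^{n-1}$, and $f\succeq0$ means that $f$ is a polynomial with nonnegative integer coefficients. Following \cite{Kim}, we set
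\[
X_i=\alpha q^i+\epsilon_1[i],\qquad Y_i=\beta q^i+\epsilon_2[i].
\]
Our argument allows one more parameter $\zeta$, so we include it from the start.

\begin{Def}\label{def:p}
Put $\eta=Y_1-Y_0=\epsilon_2-(1-q)\beta$. Define $\hat p_n(x)$ by $\hat p_{-1}=0$, $\hat p_0=1$ and
\begin{align*}
&\hat p_{n+1}(x)=(x+b_n)\hat p_n(x)-\kappa_n\hat p_{n-1}(x),\\
&b_n=X_n+Y_n+\zeta\bigl(q^nY_n+q^{n-1}[n]\eta\bigr),\\
&\kappa_n=(1+\zeta q^{n-1})[n]\bigl(\epsilon_1Y_{n-1}+q^{n-1}\eta(\alpha+\zeta Y_{n-1})\bigr).
\end{align*}
The \emph{matrix of coefficients} is $G=(g_{n,k})_{n,k\ge0}$, where $g_{n,k}=[x^k]\hat p_n(x)$. With $p_n(x)=(-1)^n\hat p_n(-x)$, the \emph{mixed moments} $\sigma_{n,k}$ are defined by $x^n=\sum_k\sigma_{n,k}p_k(x)$. Thus the inverse of $\Sigma=(\sigma_{n,k})_{n,k\ge0}$ has entries $(-1)^{n-k}g_{n,k}$.
\end{Def}

At $\zeta=0$ we have $b_n=X_n+Y_n$ and
\[
\kappa_n=\epsilon_1\epsilon_2[n][n-1]+(\alpha\epsilon_2+\beta\epsilon_1)q^{n-1}[n]+\alpha\beta(q^{2n-1}-q^{n-1}),
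\]
so the $\hat p_n(x)$ are the \emph{transformed Al-Salam-Chihara polynomials} of \cite{Kim}. The parameter $\zeta$ corresponds to a third boundary rate of the ASEP (see Section \ref{sec:K}). The main results of \cite{Kim}, Theorems 2.3 and 2.8 there, are two formulas showing that $g_{n,k}\succeq0$ at $\zeta=0$.

\begin{Conj}[{\cite[Conjecture 2.12]{Kim}}]\label{conj}
At $\zeta=0$, every minor of $G$ is $\succeq0$.
\end{Conj}

Kim proved the conjecture under the specializations $\alpha=0$, $\alpha=\epsilon_1$, $\epsilon_1=0$ and their mirror images, using the Lindstr\"om-Gessel-Viennot lemma \cite{GV}. With $\alpha,\beta,\epsilon_1,\epsilon_2,q$ all free, he proved that
\begin{equation}\label{eq:kim}
g_{n,s}g_{s,k}-g_{n,k}\succeq0\qquad(k\le s\le n).
\end{equation}
The mixed moments are also minors of $G$, and their positivity follows from the tableau formula of Corteel, Mandelshtam and Williams \cite{CMW}. That formula allows all four boundary rates. Cho, Kim and Kim \cite{CKK} recently extended the positivity of the coefficients to the same generality. Cho, Kim, Kim, Lee, Liu and Song \cite{C6} formulated a version of Rains' conjecture for skew shapes, in particular when one boundary rate is zero, and proved it at fugacity $\xi=1$ for $q=0$ and $q=1$.

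The entries $g_{n,k}$, the minors \eqref{eq:kim} and the mixed moments $\sigma_{n,k}$ belong to a single family. For each $n>k$ it has $2^{n-k-1}$ members, one for each ribbon with $n-k$ cells. A small member that is of none of these three kinds is
\[
\det\begin{pmatrix}g_{1,0}&1&0\\ g_{3,0}&g_{3,1}&1\\ g_{4,0}&g_{4,1}&g_{4,3}\end{pmatrix}.
\]
Theorem \ref{main1} is a positive formula for the whole family, with all six parameters free. It proves Conjecture \ref{conj} for every minor whose skew shape has no $2\times2$ square (Theorem \ref{main2}). We do not settle the conjecture for shapes that contain such a square.

There are two obstacles. The coefficient $\kappa_n$ is not $\succeq0$, so the usual model by Motzkin paths has signs. Also, $G$ is not a product of elementary matrices with positive entries (Proposition \ref{nofac}), so one cannot order the steps at each level once and for all, as in a planar network. We let the order depend on the earlier steps, and we record this dependence by an inversion sequence.

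The paper is organized as follows. Section \ref{sec:main} contains the statements and examples. Theorem \ref{main1} is proved in Section \ref{sec:proof} and Theorem \ref{main2} in Section \ref{sec:minors}. Section \ref{sec:K} gives the application to Koornwinder moments.

\section{Main Results}\label{sec:main}

\subsection{The formula for the ribbon minors}
\begin{Def}\label{def:ribbon}
For $n>k\ge0$ and $S\subseteq\{k+1,\dots,n-1\}$, the \emph{ribbon minor} $R_{n,k}(S)$ is the minor of $G$ with rows $S\cup\{n\}$ and columns $\{k\}\cup S$, both taken in increasing order.
\end{Def}

We have $R_{n,k}(\emptyset)=g_{n,k}$ and $R_{n,k}(\{s\})=g_{n,s}g_{s,k}-g_{n,k}$. For the full set $S$ we get $\sigma_{n,k}$, by \eqref{eq:jacobi} below.

\begin{Def}\label{def:word}
A \emph{word of level $j$} is a word $u=u_0u_1\cdots u_j$ of the form
\[
\wh^a\,r_ar_{a+1}\cdots r_j\qquad\text{or}\qquad\bl^a\,r_ar_{a+1}\cdots r_j,
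\]
where $0\le a\le j+1$ and each $r_i$ is an integer with $0\le r_i\le i$. For $i<a$ we put $r_i=0$, and we call $r_0\cdots r_j$ the \emph{inversion sequence} of $u$. The set of words of level $j$ is denoted by $\WW_j$.
\end{Def}

\begin{Def}\label{def:move}
Let $u\in\WW_j$ have inversion sequence $r_0\cdots r_j$, and write $r^+=r+1$. For each $0\le i\le j$ there are the following \emph{moves at $i$} out of $u$. There is one move of kind II for each $l$ with $i<l\le j$.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l}
\text{kind}&\text{new word}&\text{weight}\\ \hline
\mathrm{I}&\wh^{i+1}\,1\,r_{i+1}^+\cdots r_j^+&\alpha q^{j-i}\\
\mathrm{II}&\wh^{i+1}\,r_{i+1}\cdots r_l\,r_l^+\cdots r_j^+&\epsilon_1q^{j-l}+\zeta\epsilon_2q^{j-i-1+r_l}\\
\mathrm{III}&\wh^{i}\,0\,r_i\cdots r_j&\epsilon_2[r_i](1+\zeta q^{j-i})\\
\mathrm{IV}&\bl^{i+1}\,r_i\cdots r_j&\bigl(\beta q^i+\epsilon_2q^{r_i}[i-r_i]\bigr)(1+\zeta q^j)
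\end{array}
\]
A move of kind I, II or III at $i$ is a \emph{descent} if $u_i\neq\wh$. A move of kind IV at $i$ is a \emph{descent} if $u_i=\bl$. All other moves are \emph{ascents}.
\end{Def}

Each new word has $j+2$ letters. A letter is increased only when it is also shifted one place to the right, and the new letter $1$ in kind I is in position $i+1\geq1$. Hence the new word lies in $\WW_{j+1}$. Every weight is $\succeq0$.

A \emph{walk from level $k$ to level $n$} is a sequence $P$ of $n-k$ consecutive moves starting at the word $\bl^{k+1}$. Its weight $\wt(P)$ is the product of the weights of its moves. Its \emph{descent set} $\Des(P)$ is the set of $j$ with $k<j<n$ such that the move out of level $j$ is a descent.

\begin{Th}\label{main1}
For all $n>k\ge0$ and $S\subseteq\{k+1,\dots,n-1\}$, we have
\[
R_{n,k}(S)=\sum_{\Des(P)=S}\wt(P),
\]
where $P$ ranges over the walks from level $k$ to level $n$. In particular $R_{n,k}(S)\succeq0$.
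\end{Th}

\begin{Ex}\label{ex1}
Let $\zeta=0$ and $k=0$. We omit moves of weight zero. The moves out of $\bl$ lead to $\wh1$ with weight $\alpha$ and to $\bl0$ with weight $\beta$. The ascents out of $\wh1$ have total weight $X_1+[2]\beta$, and the only ascent out of $\bl0$ has weight $Y_1$. Therefore
\begin{equation}\label{eq:g20}
g_{2,0}=\alpha(q\alpha+\epsilon_1+[2]\beta)+\beta(q\beta+\epsilon_2).
\end{equation}
The descents out of $\wh1$ lead to $\wh\wh1$ and $\wh01$, with weights $\alpha$ and $\epsilon_2$. The descents out of $\bl0$ lead to $\wh\wh1$, $\wh01$, $\wh11$ and $\bl00$, with weights $\alpha$, $\epsilon_1$, $q\alpha$ and $\beta$. Therefore
\[
g_{2,1}g_{1,0}-g_{2,0}=\alpha(\alpha+\epsilon_2)+\beta([2]\alpha+\epsilon_1+\beta).
\]
\end{Ex}

\begin{Ex}
Adding an ascent out of each of the four words of level $2$ above gives
\begin{align*}
R_{3,0}(\{1\})={}&(\alpha^2+\alpha\beta)(X_1+X_2+[3]\beta+[2]\epsilon_2)
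+(\alpha\epsilon_2+\beta\epsilon_1)(X_2+[3]\beta+[2]\epsilon_2)\\
&+q\alpha\beta(X_2+[3]\beta+q\epsilon_2)+\beta^2(Y_1+Y_2).
\end{align*}
When $\alpha=\beta=\epsilon_1=\epsilon_2=q=1$ this is $48$, in agreement with $g_{3,1}g_{1,0}-g_{3,0}=36\cdot2-24$.
\end{Ex}

\subsection{Positivity of minors}
A minor of order $m$ of $G$ or $\Sigma$ has rows $\lambda_i+m-i$ and columns $\mu_i+m-i$ $(1\le i\le m)$, for unique partitions $\lambda$ and $\mu$ with at most $m$ parts. It vanishes unless $\mu\subseteq\lambda$, and in that case we call $\lambda/\mu$ its \emph{shape}.

\begin{Th}\label{main2}
Every minor of $G$ or of $\Sigma$ whose shape contains no $2\times2$ square is a polynomial in $\alpha,\beta,\epsilon_1,\epsilon_2,\zeta,q$ with nonnegative integer coefficients. In particular, Conjecture \ref{conj} holds for these minors.
\end{Th}

Writing $G$ as the path matrix of a planar network built from positive elementary matrices would prove the whole conjecture. This is impossible, already in size three. Let $E_{i,j}$ denote a matrix unit.

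\begin{Prop}\label{nofac}
At $\zeta=0$, the matrix $(g_{n,k})_{0\le n,k\le2}$ is not a product of matrices $I+wE_{1,0}$ and $I+wE_{2,1}$ with $w\succeq0$.
\end{Prop}
\begin{proof}
Suppose that it is. After splitting factors, we may assume that each $w$ is a monomial with coefficient $1$. Since $g_{1,0}=\alpha+\beta$, there are exactly two factors of the first type, with weights $\alpha$ and $\beta$. Since $g_{2,1}=[2](\alpha+\beta)+\epsilon_1+\epsilon_2$, exactly one factor of the second type has weight $\epsilon_1$, and exactly one has weight $\epsilon_2$. The entry $g_{2,0}$ is the sum of $ww'$ over the pairs in which a factor $w$ of the second type stands to the left of a factor $w'$ of the first type. By \eqref{eq:g20} it contains $\alpha\epsilon_1$ and $\beta\epsilon_2$, but not $\alpha\epsilon_2$ or $\beta\epsilon_1$. So each of the factors $\epsilon_1,\alpha,\epsilon_2,\beta,\epsilon_1$ stands to the left of the next one, which is absurd.
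\end{proof}

\subsection{Koornwinder moments}
In this subsection $\alpha,\beta,\gamma,\delta$ are the boundary rates of the ASEP and $\xi$ is the fugacity. The partition function is $Z_n=\langle W|(\xi D+E)^n|V\rangle$, where $\langle W|V\rangle=1$ and
\begin{equation}\label{eq:ansatz}
DE-qED=D+E,\quad\langle W|(\alpha E-\gamma D)=\langle W|,\quad(\beta D-\delta E)|V\rangle=|V\rangle
\end{equation}
is the matrix ansatz of \cite{DEHP}. The monic orthogonal polynomials with moments $Z_n$ are rescaled Askey-Wilson polynomials; let $\sigma^Z_{n,k}$ be their mixed moments. As in \cite{C6}, the \emph{skew Koornwinder moment} of partitions $\mu\subseteq\lambda$ with at most $m$ parts is
\[
M_{\lambda,\mu}=\det\bigl(\sigma^Z_{\lambda_i+m-i,\;\mu_j+m-j}\bigr)_{i,j=1}^m .
\]
The Koornwinder moments of \cite{CW2} are those with $\mu=\emptyset$.

\begin{Th}\label{main3}
Suppose that $\lambda/\mu$ has $d$ cells and contains no $2\times2$ square.
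\begin{enumerate}
\item If $\gamma=0$ or $\delta=0$, then $(\alpha\beta)^dM_{\lambda,\mu}$ is a polynomial with nonnegative integer coefficients in $\xi$, $q$ and the other three rates.
\item If $\alpha=0$ or $\beta=0$, then $(-1)^dM_{\lambda,\mu}$ is a Laurent polynomial with nonnegative integer coefficients in $\xi$, $q$ and the other three rates.
\end{enumerate}
\end{Th}

\section{Proof of Theorem \ref{main1}}\label{sec:proof}
We first give a criterion for a system of weighted moves to compute the ribbon minors of a triangular matrix. We then express $\sigma_{N,k}$ as a divided difference, and we verify the criterion by changing the nodes of this divided difference one at a time.

\subsection{A general criterion}
For each $j\ge0$, let $A_j$ and $B_j$ be matrices with rows indexed by $\WW_j$ and columns indexed by $\WW_{j+1}$. We write $\one$ for a column vector of ones, and $\delta_{N,j}$ for the Kronecker symbol.

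\begin{Prop}\label{criterion}
Suppose that for all $j,N\ge0$ there are column vectors $V_j(N)$, indexed by $\WW_j$, such that $V_j(N)=0$ for $N<j$ and
\begin{align}
V_j(N)-\delta_{N,j}\one&=A_jV_{j+1}(N),\label{eq:low}\\
\sigma_{N,j}\one-V_j(N)&=B_jV_{j+1}(N).\label{eq:high}
\end{align}
Let $n>k$ and $S\subseteq\{k+1,\dots,n-1\}$. Put $C_j=A_j$ for $j\in S$ and $C_j=B_j$ for $j\notin S$. Then
\begin{equation}\label{eq:crit}
(A_k+B_k)\,C_{k+1}\cdots C_{n-1}\one=R_{n,k}(S)\,\one .
\end{equation}
\end{Prop}
\begin{proof}
Fix $n$ and put $U_j=\sum_{N\le n}(-1)^{n-N}g_{n,N}V_j(N)$, so that $U_j=0$ for $j>n$. Since the numbers $(-1)^{n-N}g_{n,N}$ form a row of $\Sigma^{-1}$, equations \eqref{eq:low} and \eqref{eq:high} give
\[
U_j-(-1)^{n-j}g_{n,j}\one=A_jU_{j+1},\qquad \delta_{n,j}\one-U_j=B_jU_{j+1}.
\]
The second equation shows that $U_j=(-1)^{n-j}B_j\cdots B_{n-1}\one$ for $j\le n$. Adding the two equations, we obtain
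\begin{equation}\label{eq:empty}
(A_j+B_j)B_{j+1}\cdots B_{n-1}\one=g_{n,j}\one\qquad(j<n).
\end{equation}
This is \eqref{eq:crit} for $S=\emptyset$.

We continue by induction on $|S|$, for all $n$ at once. Denote the left side of \eqref{eq:crit} by $W_{n,k}(S)$. Let $s=\max S$ and $S'=S\setminus\{s\}$. By \eqref{eq:empty} with $j=s$,
\[
W_{n,k}(S)+W_{n,k}(S')=g_{n,s}W_{s,k}(S').
\]
In the determinant $R_{n,k}(S)$, the last column is $(0,\dots,0,1,g_{n,s})^T$. Expanding along it gives
\[
R_{n,k}(S)+R_{n,k}(S')=g_{n,s}R_{s,k}(S').
\]
These are the same recurrence, which completes the induction.
\end{proof}

\begin{Rem}
The hypothesis places each entry of $V_j$, as a sequence in $N$, between column $j$ of the identity matrix and column $j$ of $\Sigma$. For a planar network, one can use the vertices along the $j$th wire, and these form a single chain. Br\"and\'en and Saud Maia Leite \cite{BSML} characterize totally nonnegative unitriangular matrices by chains of this kind. We will use many different chains at each level. The idea of letting descents depend on the earlier steps goes back to the chain labelings of Bj\"orner and Wachs \cite{BW}.
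\end{Rem}

\subsection{Divided differences}
We work over the field $\mathbb K=\mathbb Q(\alpha,\beta,\epsilon_1,\epsilon_2,\zeta,q)$. For $F\in\mathbb K[y]$, the divided difference $F[y_1,\dots,y_k]$ is defined by linear extension of $y^n\mapsto h_{n-k+1}(y_1,\dots,y_k)$, where $h$ is the complete homogeneous symmetric polynomial. It is symmetric in the nodes $y_i$, which may be repeated. For $k=0$ we set it equal to $0$. We use Newton's interpolation formula and the following standard rules (see \cite{dB}), in which $\yy$ is a list of nodes:
\begin{align}
F[y',\yy]-F[y'',\yy]&=(y'-y'')\,F[y',y'',\yy],\label{eq:swap}\\
(FH)[y_1,\dots,y_k]&=\sum_{l=1}^kF[y_1,\dots,y_l]\,H[y_l,\dots,y_k].\label{eq:leibniz}
\end{align}

Let $\tau y=qy+\epsilon_2$ and $e_r=\epsilon_2[r]$. Then $\tau e_r=e_{r+1}$ and $\tau Y_i=Y_{i+1}$. Define operators on $\mathbb K[y]$ by
\[
(TF)(y)=F(\tau y),\qquad(\partial F)(y)=\frac{F(y)-F(\tau y)}{y-\tau y},\qquad
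L=y+(\alpha+\zeta y)T+\epsilon_1y\,\partial .
\]
The operator $L$ comes from the action of the matrix ansatz on the vectors $E^n|V\rangle$ (see Section \ref{sec:K}). We put
\[
F_N=L^N1\quad(N\ge0),\qquad F_N=0\quad(N<0),\qquad \pi_k=\prod_{i=0}^{k-1}(1+\zeta q^i).
\]

\begin{Lemma}\label{lem:sigma}
For $N\ge0$, the polynomial $F_N$ has degree $N$ and leading coefficient $\pi_N$, and
\[
\sigma_{N,k}=F_N[Y_0,\dots,Y_k]/\pi_k .
\]
\end{Lemma}
\begin{proof}
Let $\omega_n=\prod_{i=0}^{n-1}(y-Y_i)$ and $Y_{-1}=(\beta-\epsilon_2)/q$. We have $\tau y-Y_i=q(y-Y_{i-1})$ and $Y_{i+1}-Y_i=q^i\eta$. For $n\geq1$ it follows that
\[
T\omega_n=q^n(y-Y_{-1})\,\omega_{n-1}=q^n\omega_n+q^{n-1}[n]\eta\,\omega_{n-1}.
\]
Moreover $q^n(y-Y_{-1})=\tau^ny-Y_{n-1}$, so
\[
\omega_n-T\omega_n=(y-\tau^ny)\,\omega_{n-1}=[n](y-\tau y)\,\omega_{n-1},
\]
that is, $\partial\omega_n=[n]\omega_{n-1}$. Together with $y\omega_n=\omega_{n+1}+Y_n\omega_n$, this gives
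\[
L\omega_n=(1+\zeta q^n)\,\omega_{n+1}+b_n\omega_n+[n]\bigl(\epsilon_1Y_{n-1}+q^{n-1}\eta(\alpha+\zeta Y_{n-1})\bigr)\omega_{n-1}.
\]
For $n=0$ the same formula holds without the last term. Multiplying by $\pi_n$, we get
\[
L(\pi_n\omega_n)=\pi_{n+1}\omega_{n+1}+b_n\pi_n\omega_n+\kappa_n\pi_{n-1}\omega_{n-1}.
\]
Since $xp_n=p_{n+1}+b_np_n+\kappa_np_{n-1}$, induction gives $p_n(L)1=\pi_n\omega_n$. Hence $F_N=\sum_k\sigma_{N,k}\pi_k\omega_k$, and both claims follow from Newton's formula.
\end{proof}

The next lemma removes a node at $0$. It is the key step: all of its coefficients are positive when the nodes are of the form $e_r$, because $\tau e_r-e_r=\epsilon_2q^r$.

\begin{Lemma}\label{lem:shift}
For $F\in\mathbb K[y]$ and $k\ge0$, we have
\begin{align*}
(LF)[0,y_1,\dots,y_k]={}&(1+\zeta q^{k-1})\,F[y_1,\dots,y_k]+\alpha q^kF[\tau0,\tau y_1,\dots,\tau y_k]\\
&+\sum_{l=1}^k\bigl(\epsilon_1q^{k-l}+\zeta q^{k-1}(\tau y_l-y_l)\bigr)F[y_1,\dots,y_l,\tau y_l,\dots,\tau y_k].
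\end{align*}
\end{Lemma}
\begin{proof}
For $k=0$ the claim is $(LF)(0)=\alpha F(\tau0)$, which is clear. Let $k\geq1$, write $\yy=(y_1,\dots,y_k)$, and put $H_l=F[y_1,\dots,y_l,\tau y_l,\dots,\tau y_k]$. We first check that
\begin{equation}\label{eq:Tpartial}
(TF)[\yy]=q^{k-1}F[\tau y_1,\dots,\tau y_k],\qquad(\partial F)[\yy]=\sum_{l=1}^kq^{k-l}H_l .
\end{equation}
By linearity it suffices to take $F=1/(z-y)$, expanded as a formal series in $1/z$. Then $F[\yy]=\prod_i(z-y_i)^{-1}$. Since $TF=1/(z-\epsilon_2-qy)$, we get $(TF)[\yy]=q^{k-1}\prod_i(z-\tau y_i)^{-1}$, which is the first identity. Since $\partial F=F\cdot TF$, the second follows from the first and \eqref{eq:leibniz}.

Next, replacing $y_k,y_{k-1},\dots,y_1$ by their images under $\tau$ one at a time and using \eqref{eq:swap}, we obtain
\begin{equation}\label{eq:tele}
F[\tau y_1,\dots,\tau y_k]=F[\yy]+\sum_{l=1}^k(\tau y_l-y_l)H_l .
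\end{equation}
Finally, $(yH)[0,\yy]=H[\yy]$ for every polynomial $H$. Hence
\[
(LF)[0,\yy]=F[\yy]+\alpha\,(TF)[0,\yy]+\zeta\,(TF)[\yy]+\epsilon_1(\partial F)[\yy].
\]
Substituting \eqref{eq:Tpartial}, and then \eqref{eq:tele} in the third term, proves the lemma.
\end{proof}

\subsection{The sequence attached to a word}
For $u\in\WW_j$ and $N\ge0$, define $v_u(N)$ by
\[
v_u(N)=\begin{cases}
\delta_{N,j}&\text{if }u=\wh^{j+1},\\[2pt]
F_{N-a}[e_{r_a},\dots,e_{r_j}]/\pi_{j-a}&\text{if }u=\wh^ar_a\cdots r_j\text{ with }a\le j,\\[2pt]
F_N[Y_0,\dots,Y_{a-1},e_{r_a},\dots,e_{r_j}]/\pi_j&\text{if }u=\bl^ar_a\cdots r_j.
\end{cases}
\]
The last two lines agree when $a=0$. By Lemma \ref{lem:sigma},
\begin{equation}\label{eq:monic}
v_u(N)=\delta_{N,j}\quad\text{for }N\le j,\qquad\text{and}\qquad v_{\bl^{j+1}}(N)=\sigma_{N,j}\quad\text{for all }N.
\end{equation}

Fix $u\in\WW_j$ with inversion sequence $r_0\cdots r_j$. For $0\le a\le j+1$, put
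\[
w_{-a}=\wh^ar_a\cdots r_j,\qquad w_a=\bl^ar_a\cdots r_j .
\]
The list $w_{-j-1},\dots,w_0,\dots,w_{j+1}$ runs from $\wh^{j+1}$ to $\bl^{j+1}$ and passes through $u$. For a move $c$ out of $u$, let $c(u)$ be the new word.

\begin{Lemma}\label{lem:steps}
For $0\le i\le j$, the following identities of sequences hold.
\begin{enumerate}
\item[(a)] $v_{w_{-i}}-v_{w_{-i-1}}=\sum_c\wt(c)\,v_{c(u)}$, summed over the moves $c$ of kinds \textup{I}, \textup{II} and \textup{III} at $i$.
\item[(b)] $v_{w_{i+1}}-v_{w_i}=\wt(c)\,v_{c(u)}$, where $c$ is the move of kind \textup{IV} at $i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Put $k=j-i$ and $\yy=(e_{r_{i+1}},\dots,e_{r_j})$, and let $w'=\wh^i\,0\,r_{i+1}\cdots r_j$. By \eqref{eq:swap},
\[
v_{w_{-i}}(N)-v_{w'}(N)=\frac{e_{r_i}}{\pi_k}\,F_{N-i}[0,e_{r_i},\yy]
=\epsilon_2[r_i](1+\zeta q^k)\,v_{\wh^i0r_i\cdots r_j}(N).
\]
This is the term of kind III. It remains to show that $v_{w'}(N)-v_{w_{-i-1}}(N)$ is the sum of the terms of kinds I and II. For $N\le j$ both quantities vanish by \eqref{eq:monic}. For $N>j$ we have
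\[
v_{w'}(N)=(LF_{N-i-1})[0,\yy]/\pi_k,
\]
and we apply Lemma \ref{lem:shift}. If $k\ge1$, its first term contributes $F_{N-i-1}[\yy]/\pi_{k-1}=v_{w_{-i-1}}(N)$. If $k=0$, it contributes $0$, which again equals $v_{w_{-i-1}}(N)$. The second term contributes
\[
\alpha q^{j-i}\,F_{N-i-1}[e_1,e_{r_{i+1}+1},\dots,e_{r_j+1}]/\pi_{j-i},
\]
which is the term of kind I. The summand belonging to the node $e_{r_l}$, for $i<l\le j$, contributes
\[
\bigl(\epsilon_1q^{j-l}+\zeta\epsilon_2q^{j-i-1+r_l}\bigr)\,
F_{N-i-1}[e_{r_{i+1}},\dots,e_{r_l},e_{r_l+1},\dots,e_{r_j+1}]/\pi_{j-i},
\]
which is the term of kind II with index $l$.

(b) By \eqref{eq:swap},
\[
v_{w_{i+1}}(N)-v_{w_i}(N)=\frac{Y_i-e_{r_i}}{\pi_j}\,F_N[Y_0,\dots,Y_i,e_{r_i},\dots,e_{r_j}].
\]
We have $Y_i-e_{r_i}=\beta q^i+\epsilon_2q^{r_i}[i-r_i]$ and $\pi_{j+1}/\pi_j=1+\zeta q^j$, so this is the term of kind IV.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
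Let $u=w_h$. The step from $w_{-i-1}$ to $w_{-i}$ comes before $w_h$ exactly when $-i\le h$, that is, when $u_i\ne\wh$. The step from $w_i$ to $w_{i+1}$ comes before $w_h$ exactly when $i<h$, that is, when $u_i=\bl$. So the steps before $u$ account for the descents out of $u$, and the steps after $u$ account for the ascents. Summing Lemma \ref{lem:steps} over each of the two groups and using \eqref{eq:monic}, we get
\[
v_u(N)-\delta_{N,j}=\sum_{c\text{ descent}}\wt(c)\,v_{c(u)}(N),\qquad
\sigma_{N,j}-v_u(N)=\sum_{c\text{ ascent}}\wt(c)\,v_{c(u)}(N).
\]
Let the $(u,u')$ entry of $A_j$ be the total weight of the descents from $u$ to $u'$, and define $B_j$ in the same way from the ascents. The vectors $V_j(N)=(v_u(N))_{u\in\WW_j}$ then satisfy the hypotheses of Proposition \ref{criterion}. The entry of \eqref{eq:crit} indexed by $\bl^{k+1}$ is the claimed formula.
\end{proof}

\begin{Rem}\label{rem:limit}
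To reach shapes with a $2\times2$ square by this method, one would want the determinant $v_u(N)\sigma_{N+1,j}-v_u(N+1)\sigma_{N,j}$ to be $\succeq0$ for $u\in\WW_j$. This fails. For $\beta=\epsilon_1=\zeta=0$ and $u=00$, we have
\[
v_u(2)\sigma_{3,1}-v_u(3)\sigma_{2,1}=q\alpha\epsilon_2\bigl([3]\alpha-\epsilon_2\bigr).
\]
This determinant is not a minor of $\Sigma$, so it does not contradict Conjecture \ref{conj}.
\end{Rem}

\section{Proof of Theorem \ref{main2}}\label{sec:minors}
We first identify the ribbon minors of $\Sigma$. Let $S\subseteq\{k+1,\dots,n-1\}$, and let $S^c$ be its complement in this interval. The principal submatrices of $G$ and $\Sigma$ on $\{k,\dots,n\}$ are unitriangular, and they are inverse to each other up to the signs $(-1)^{i-j}$. These signs cancel the sign in Jacobi's formula for the minors of an inverse matrix, which therefore gives
\begin{equation}\label{eq:jacobi}
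\det(\sigma_{i,j})_{i\in S\cup\{n\},\;j\in\{k\}\cup S}=R_{n,k}(S^c).
\end{equation}

Now consider a minor of $G$ or $\Sigma$ of shape $\lambda/\mu$, with rows $n_1<\cdots<n_m$ and columns $k_1<\cdots<k_m$. The shape has no $2\times2$ square if and only if $\lambda_{i+1}\le\mu_i+1$ for all $i$. Together with $\mu\subseteq\lambda$, this says that
\[
k_1\le n_1\le k_2\le n_2\le\cdots\le k_m\le n_m .
\]
Whenever $n_i<k_{i+1}$, the entries in the first $i$ rows and the last $m-i$ columns vanish. So the submatrix is block triangular, and $n_i=k_{i+1}$ for consecutive indices within each diagonal block. Such a block is either a single diagonal entry $1$, or has rows $S\cup\{n\}$ and columns $\{k\}\cup S$ as in Definition \ref{def:ribbon}. By \eqref{eq:jacobi}, the minor is in both cases a product of ribbon minors of $G$. Theorem \ref{main1} finishes the proof.\qed

\medskip
The proof shows more precisely that a minor of shape $\lambda/\mu$ as above is a sum of products of $|\lambda/\mu|$ weights of moves.

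\section{Proof of Theorem \ref{main3}}\label{sec:K}
Suppose first that $\gamma=0$. The relations \eqref{eq:ansatz} then determine $Z_n$. Indeed, the first and third relations express $(\xi D+E)^n|V\rangle$ as a combination of the vectors $E^i|V\rangle$, and the second gives $\langle W|E^i|V\rangle=\alpha^{-i}$. So we may compute $Z_n$ in any solution.

Write $L=\mathsf D+\mathsf E$, where $\mathsf E=y$ and $\mathsf D=(\alpha+\zeta y)T+\epsilon_1y\,\partial$. From $T(yF)=(\tau y)\,TF$ and $\partial(yF)=F+(\tau y)\,\partial F$ we get
\[
\mathsf{DE}-q\,\mathsf{ED}=\epsilon_2\mathsf D+\epsilon_1\mathsf E,\qquad\mathsf D1=\alpha+\zeta y .
\]
Now make the substitution
\begin{equation}\label{eq:subs}
(\alpha,\beta,\epsilon_1,\epsilon_2,\zeta)\longmapsto(\xi\alpha,\ \beta,\ \xi\alpha\beta,\ \alpha\beta,\ \xi\delta/\beta),
\end{equation}
which at $\delta=0$ is the one used in \cite{Kim}. Let $D=\mathsf D/(\xi\alpha\beta)$ and $E=\mathsf E/(\alpha\beta)$, let $|V\rangle$ be the polynomial $1$, and let $\langle W|$ be evaluation at $y=\beta$. These satisfy \eqref{eq:ansatz} with $\gamma=0$, and $\xi D+E=L/(\alpha\beta)$. By Lemma \ref{lem:sigma}, $Z_n=(\alpha\beta)^{-n}\sigma_{n,0}$.

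The $\kappa_n$ remain nonzero under \eqref{eq:subs}, as one sees at $q=1$ and $\delta=0$. Hence the $p_n(x)$ are the monic orthogonal polynomials with moments $\sigma_{n,0}$, and rescaling $x$ gives $\sigma^Z_{n,k}=(\alpha\beta)^{k-n}\sigma_{n,k}$. Therefore $(\alpha\beta)^dM_{\lambda,\mu}$ is the image under \eqref{eq:subs} of the minor of $\Sigma$ of shape $\lambda/\mu$. By Section \ref{sec:minors}, this is a sum of products of $d$ weights of moves. Under \eqref{eq:subs} the four kinds of weights become
\begin{gather*}
\xi\alpha q^{j-i},\qquad \xi\alpha\bigl(\beta q^{j-l}+\delta q^{j-i-1+r_l}\bigr),\\
\alpha[r_i](\beta+\xi\delta q^{j-i}),\qquad\bigl(q^i+\alpha q^{r_i}[i-r_i]\bigr)(\beta+\xi\delta q^j).
\end{gather*}
Each of these is $\succeq0$ and has degree at most $1$ in $\xi$. This proves (1) for $\gamma=0$, and shows that $(\alpha\beta)^dM_{\lambda,\mu}$ has degree at most $d$ in $\xi$.

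The other cases follow from two symmetries of \eqref{eq:ansatz}. Reversing all products, and exchanging $D$ with $E$ and $\langle W|$ with $|V\rangle$, gives
\[
M_{\lambda,\mu}(\xi;\alpha,\beta,\gamma,\delta;q)=\xi^d\,M_{\lambda,\mu}(1/\xi;\beta,\alpha,\delta,\gamma;q).
\]
With the degree bound, this proves (1) for $\delta=0$. Next, $D'=-qE$ and $E'=-qD$ satisfy \eqref{eq:ansatz} with $(\alpha,\beta,\gamma,\delta,q)$ replaced by $(\gamma/q,\delta/q,\alpha/q,\beta/q,1/q)$, and $\xi D+E=-(\xi/q)(\xi^{-1}D'+E')$. Hence
\[
M_{\lambda,\mu}(\xi;\alpha,\beta,\gamma,\delta;q)=(-\xi/q)^d\,M_{\lambda,\mu}(1/\xi;\gamma/q,\delta/q,\alpha/q,\beta/q;1/q).
\]
If $\alpha=0$ or $\beta=0$, part (1) applies to the right side, and (2) follows.\qed

\begin{thebibliography}{99}
\bibitem{BW} A.~Bj\"orner and M.~Wachs, On lexicographically shellable posets, \emph{Trans. Amer. Math. Soc.} 277 (1983), 323--341.
\bibitem{BSML} P.~Br\"and\'en and L.~Saud Maia Leite, Totally nonnegative matrices, chain enumeration and zeros of polynomials, arXiv:2412.06595.
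\bibitem{CKK} Y.~Cho, D.~Kim and J.~S.~Kim, Askey--Wilson polynomials with ASEP parameters, arXiv:2609.24091.
\bibitem{C6} Y.~Cho, D.~Kim, J.~S.~Kim, H.~Lee, J.~Liu and M.~Song, An explicit formula for Koornwinder moments and Rains' positivity conjecture, arXiv:2606.14241.
\bibitem{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams, Combinatorics of the two-species ASEP and Koornwinder moments, \emph{Adv. Math.} 321 (2017), 160--204.
\bibitem{CW1} S.~Corteel and L.~Williams, Tableaux combinatorics for the asymmetric exclusion process and Askey-Wilson polynomials, \emph{Duke Math. J.} 159 (2011), 385--415.
\bibitem{CW2} S.~Corteel and L.~Williams, Macdonald-Koornwinder moments and the two-species exclusion process, arXiv:1505.00843.
\bibitem{dB} C.~de Boor, Divided differences, \emph{Surv. Approx. Theory} 1 (2005), 46--69.
\bibitem{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier, Exact solution of a 1D asymmetric exclusion model using a matrix formulation, \emph{J. Phys. A} 26 (1993), 1493--1517.
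\bibitem{GV} I.~Gessel and G.~Viennot, Binomial determinants, paths, and hook length formulae, \emph{Adv. Math.} 58 (1985), 300--321.
\bibitem{Kim} D.~Kim, Combinatorial formulas for the coefficients of the Al-Salam-Chihara polynomials, arXiv:2002.01518.
\bibitem{USW} M.~Uchiyama, T.~Sasamoto and M.~Wadati, Asymmetric simple exclusion process with open boundaries and Askey-Wilson polynomials, \emph{J. Phys. A} 37 (2004), 4985--5002.
\end{thebibliography}

\end{document}
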